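\documentclass[aps,amsmath,amssymb,showkeys]{revtex4-2}
\usepackage{booktabs}

\begin{document}
\title{Coupled Ringdown and Stability of Dyonic Black Holes in Einstein-Bumblebee-Maxwell Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dyonic Reissner-Nordstr\"om (RN)-like black holes of Einstein-bumblebee-Maxwell gravity with the metric, electromagnetic and bumblebee fields all perturbed. A change of frame and a duality rotation reduce the axial sector to three coupled wave equations, exact in the charges and in the Lorentz-violating parameter $\xi$. The axial gravitational quasinormal frequencies differ from those of an RN black hole of charge $Q$ only at order $\xi^2Q^2$, and we obtain the coefficient. The smallest $\xi$ that the fundamental mode can resolve therefore scales as the inverse square root of the signal-to-noise ratio, which revises a recent forecast for LISA. We also find two instabilities that the neutral black hole does not have. In the axial sector we give a necessary and sufficient condition for a growing mode, with bounds on the threshold that become sharp at small charge. In the polar sector, every charged solution with $\xi\neq0$ has negative-energy perturbations in all multipoles $l\ge2$. In the absence of ghosts, and for boundary conditions that conserve energy, their growth rate is unbounded in $l$.
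\end{abstract}

\keywords{Gravitational waves; Quasinormal modes; Dyonic black holes; Einstein-bumblebee-Maxwell gravity; Black hole stability; LISA}
\maketitle

\section{Introduction}

Since the observation of GW150914 \cite{GW}, gravitational waves (GWs) have been used to test general relativity (GR) in strong fields. The remnant of a black hole (BH) merger radiates at its quasinormal mode (QNM) frequencies, which the Laser Interferometer Space Antenna (LISA) should measure precisely for supermassive BHs \cite{BCW}. One principle that such measurements may test is local Lorentz invariance.

In bumblebee gravity this invariance is broken by a vector field with a nonzero vacuum value \cite{Kostelecky}. The theory has Schwarzschild-like \cite{Casana} and electrically charged \cite{LiuCharged} BH solutions. Li, Liang and Ma \cite{LLM} found an Einstein-bumblebee-Maxwell (EbM) model whose Reissner-Nordstr\"om (RN)-like BHs carry independent electric and magnetic charges. Gogoi and Goswami \cite{GG} computed scalar and axial QNMs of these BHs, keeping the electromagnetic and bumblebee fields frozen. They found frequencies that vary linearly with the Lorentz-violating parameter $\xi$, and forecast that LISA could measure $\xi$ to $10^{-2}$ or better.

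The coupled problem is understood for the neutral BH. Its axial gravitational spectrum does not depend on $\xi$ \cite{LiuSlow}. Liu \emph{et al.} \cite{LiuIso} decoupled both parities at fixed bumblebee norm, and Yu \emph{et al.} \cite{Yu} let the norm fluctuate and derived the conditions for the absence of ghost and gradient instabilities. Coupled gravito-electromagnetic QNMs have been computed for the electric solution of Ref.~\cite{LiuCharged}, which belongs to a different model \cite{LiQNM}. We know of no treatment of all three fields on the dyonic background.

In this work we give such a treatment. Our main tool is a disformal change of metric. This idea was used in Einstein-aether theory by Foster \cite{Foster}, and to generate solutions with a gradient bumblebee field by Poulis and Soares \cite{Poulis} and Ovcharenko \cite{Ovcharenko}. Here we apply it to the EbM action with a general bumblebee field. We find that the linear dependence on $\xi$ in Ref.~\cite{GG} is a product of freezing the fields. We also find that charge couples the bumblebee field to the other two fields and can destabilize the BH. All results are analytic, and the only numerical inputs are published Schwarzschild and RN data.

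Section~\ref{sec2} presents the theory and its Einstein frame. Section~\ref{sec3} derives the axial master equations and the QNM frequencies. Section~\ref{sec4} treats the growth of axial and polar perturbations. Section~\ref{sec5} turns to parameter estimation, and Section~\ref{sec6} concludes.

\section{Einstein-bumblebee-Maxwell gravity and the black hole solutions}
\label{sec2}

The action is \cite{LLM}
\begin{equation}\label{action}
\mathcal S=\frac1{2\kappa}\int d^4x\sqrt{-g}\Big[R+\gamma R_{\mu\nu}B^\mu B^\nu-\frac\kappa2B_{\mu\nu}B^{\mu\nu}-2\kappa V-\frac14(1-4\gamma_1B^2)F_{\mu\nu}F^{\mu\nu}+\gamma_2B^\mu F_{\mu\nu}B_\lambda F^{\lambda\nu}\Big].
\end{equation}
Here $B_{\mu\nu}$ and $F_{\mu\nu}$ are the bumblebee and electromagnetic field strengths, and $V(B^2-b^2)$ is any smooth potential with $V(0)=V'(0)=0$. With $\xi=\gamma b^2$, the couplings are
\begin{equation}
\gamma_1=\frac{\gamma}{4(2+3\xi)},\qquad \gamma_2=-\frac{2\gamma(1+\xi)}{(2+\xi)(2+3\xi)}.
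\end{equation}
The dyonic solution has $B=b\sqrt{(1+\xi)/f}\,dr$, $|F_{tr}|=|q|/r^2$, $|F_{\theta\phi}|=|p|\sin\theta$ and
\begin{equation}\label{metric}
ds^2=-f\,dt^2+\frac{1+\xi}{f}dr^2+r^2d\Omega^2,\qquad f=1-\frac{2M}r+\frac{Q^2}{r^2},\qquad Q^2=\frac{q^2}{2(2+\xi)}+\frac{(1+\xi)p^2}{2(2+3\xi)}.
\end{equation}
We take $0\le Q<M$ and denote the event horizon by $r_+$. Four constants will recur:
\begin{equation}\label{constants}
\beta=\kappa b^2,\qquad \delta=\frac{\xi^2}{2+3\xi},\qquad \eta=\frac\delta\beta,\qquad w=1+\xi-\frac{\xi^2}{2\beta}.
\end{equation}
We assume $\xi>-2/3$ and $w>0$, so that neither the photon nor the transverse bumblebee mode is a ghost. We also take $\xi\ne0$, so that $\delta>0$, and reach GR as a limit.

\subsection{Einstein Frame}

Write $B_\mu=b\varrho\,n_\mu$, with $n_\mu$ a unit spacelike field. Set $X=\xi\varrho^2$, $\Phi=\sqrt{1+X}$, $\Phi_0=\sqrt{1+\xi}$ and $\psi=\ln(\Phi/\Phi_0)$, and define
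\begin{equation}\label{frame}
\bar g_{\mu\nu}=g_{\mu\nu}-\frac{X}{\Phi^2}n_\mu n_\nu,\qquad \tilde g_{\mu\nu}=e^{\psi}\bar g_{\mu\nu}.
\end{equation}
Then $\bar g^{\mu\nu}=g^{\mu\nu}+\gamma B^\mu B^\nu$ and $\sqrt{-g}=\Phi\sqrt{-\bar g}$. The two curvature terms of Eq.~\eqref{action} thus combine into $\bar g^{\mu\nu}R_{\mu\nu}$.

Decompose $\nabla_\mu n_\nu=\Theta_{\mu\nu}+\frac12\varpi_{\mu\nu}+n_\mu a_\nu$, where $\Theta$ is symmetric, $\varpi$ is antisymmetric, and $\Theta$, $\varpi$, $a$ are orthogonal to $n$. Let $D_\mu$ be the derivative projected orthogonally to $n$. The connections of $\bar g$ and $g$ differ by
\begin{equation}\label{C}
C^\lambda{}_{\mu\nu}=-n^\lambda\big[X\Theta_{\mu\nu}+n_\mu n_\nu\,\partial_n\psi+2n_{(\mu}D_{\nu)}\psi\big]+\Phi^{-2}\big[n_\mu n_\nu(D^\lambda\psi-Xa^\lambda)-Xn_{(\mu}\varpi_{\nu)}{}^\lambda\big],
\end{equation}
whose trace is $C^\lambda{}_{\lambda\mu}=-\partial_\mu\psi$. The Ricci tensors are related by
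\begin{equation}
R_{\mu\nu}=\bar R_{\mu\nu}-\bar\nabla_\lambda C^\lambda{}_{\mu\nu}-\bar\nabla_\nu\partial_\mu\psi-C^\lambda{}_{\mu\nu}\partial_\lambda\psi-C^\lambda{}_{\mu\rho}C^\rho{}_{\nu\lambda}.
\end{equation}
We contract with $\Phi\sqrt{-\bar g}\,\bar g^{\mu\nu}$ and integrate by parts, upon which the second and fourth terms cancel. The conformal rescaling in Eq.~\eqref{frame} then gives, up to a total derivative,
\begin{equation}\label{grav}
\sqrt{-g}\,\bar g^{\mu\nu}R_{\mu\nu}=\Phi_0\sqrt{-\tilde g}\,\tilde R-\sqrt{-g}\,\bar g^{\mu\nu}\Big(\tfrac12\partial_\mu\psi\,\partial_\nu\psi+C^\lambda{}_{\mu\rho}C^\rho{}_{\nu\lambda}\Big).
\end{equation}
By Eq.~\eqref{C},
\begin{equation}\label{CC}
\bar g^{\mu\nu}C^\lambda{}_{\mu\rho}C^\rho{}_{\nu\lambda}=\Phi^2(\partial_n\psi)^2-(D\psi)^2+2X\,a\cdot D\psi-\frac{X^2}{4\Phi^2}\varpi^2 .
\end{equation}
The tensor $\Theta$, which is the only part of $\nabla n$ present in the background, has dropped out.

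For the electromagnetic terms, let $\tilde n$ be the direction of $B$ normalized with $\tilde g$, and let $F_\perp$ be the part of $F$ orthogonal to it. By conformal invariance these terms equal
\begin{equation}\label{EMframe}
-\tfrac14\sqrt{-\tilde g}\Big[\Phi Z_mF_\perp^2+2\frac{Z_e}{\Phi}(\tilde n\cdot F)^2\Big],\qquad Z_m=1-4\gamma_1b^2\varrho^2,\qquad Z_e=Z_m-2\gamma_2b^2\varrho^2,
\end{equation}
with contractions taken using $\tilde g$. At $\varrho=1$ we have $Z_m=2(1+\xi)/(2+3\xi)$ and $Z_e=2(1+\xi)/(2+\xi)$. Since $d\ln Z/d\ln\varrho^2=1-1/Z$ for either coefficient,
\begin{equation}
-\frac{d\ln Z_m}{d\ln\varrho^2}=\frac{d\ln Z_e}{d\ln\varrho^2}=\frac{d\ln\Phi}{d\ln\varrho^2}=\frac{\xi}{2(1+\xi)}\qquad\text{at }\varrho=1.
\end{equation}
Both coefficients in Eq.~\eqref{EMframe} are therefore stationary at $\varrho=1$. Their ratio there is $\Phi_0^2Z_m/Z_e=1+\delta$.

Now define $\mathcal F=\frac12\sqrt{Z_m(1)}\,F$ and $N=B/(b\Phi_0)$. Let $W$ be the part of $dN$ orthogonal to $\tilde n$, and let $P_\nu=\tilde n^\mu(dN)_{\mu\nu}$. To linear order,
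\begin{equation}
W=\varpi/\Phi_0,\qquad P=a-D\ln\varrho,\qquad \ln\varrho=(1+\xi)\psi/\xi,
\end{equation}
and to quadratic order $B_{\mu\nu}B^{\mu\nu}=b^2(\Phi_0^2W^2+2P^2)$. Collecting Eqs.~\eqref{grav}--\eqref{EMframe}, we obtain
\begin{equation}\label{EF}
\mathcal S=\frac{\Phi_0}{2\kappa}\int d^4x\sqrt{-\tilde g}\Big[\tilde R-\mathcal F^2+\frac{2\delta}{1+\delta}(\tilde n\cdot\mathcal F)^2+\mathcal L_B\Big].
\end{equation}
The term $\mathcal L_B$ is at least quadratic in $dN$, $\psi$ and $d\psi$, all of which vanish in the background. Its quadratic part is
\begin{equation}\label{LB}
\mathcal L_B=-\frac{\beta w}{2}W^2-\beta\Big(P+\frac\xi\beta D\psi\Big)^2-\frac{4w-1}{2}(D\psi)^2-\frac32(\tilde n\cdot\partial\psi)^2-\mathcal M\psi^2,
\end{equation}
where $\mathcal M$ collects $V''(0)$ and terms quadratic in $\mathcal F$.

Equation~\eqref{EF} has a consequence beyond perturbation theory. \emph{Any Einstein-Maxwell solution, supplemented by a unit gradient field $N$, satisfies all the EbM equations except for terms proportional to $\delta=O(\xi^2)$.} For the solution \eqref{metric}, $\tilde g$ is exactly the RN metric of mass $M$ and charge $Q$, and $N=\tilde n=dr/\sqrt f$.

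\subsection{Removal of the Electric Charge}

At quadratic order $\mathcal M$ is a given function of $r$. The remaining dependence of Eq.~\eqref{EF} on $\mathcal F$ is a constant times the Maxwell action of the metric $\hat g=\tilde g+\delta\,\tilde n\otimes\tilde n$. A duality rotation with respect to $\hat g$ preserves Maxwell's equations and their stress tensor. The field $\mathcal F$ enters the equations for $\tilde g$ and $N$ only through this stress tensor.

We may therefore rotate the background to the purely magnetic field $\mathcal F=Q\epsilon$, where $\epsilon$ is the area form of the unit sphere. Its charge is given by $Q^2=\frac14Z_m(1)[p^2+q^2/(1+\delta)]$, in agreement with Eq.~\eqref{metric}.

This background is invariant under spatial inversion combined with $\mathcal F\to-\mathcal F$. The perturbations thus split into two sectors, which we call axial and polar after the parity of the metric. The scalar $\psi$ is polar, so the axial sector is independent of $V$ and depends on $q$ and $p$ only through $Q$.

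\section{Quasinormal modes of black holes}
\label{sec3}

Let $Y$ be a real normalized spherical harmonic, and set $S_A=\epsilon_A{}^B\partial_BY$, $\Lambda=l(l+1)$ and $\mu^2=\Lambda-2$. We use
\begin{equation}
S^A\epsilon_{AB}=\partial_BY,\qquad dS=\Lambda Y\epsilon,\qquad \int S_AS^A=\Lambda,\qquad \int\big(2\nabla_{(A}S_{B)}\big)^2=2\Lambda\mu^2 .
\end{equation}
Dots and primes denote $\partial_t$ and $\partial_r$, and $x$ is the tortoise coordinate, $dx=dr/f$.

\subsection{Axial Perturbations}

In the Regge-Wheeler gauge we write
\begin{equation}
d\tilde s^2=-f\,dt^2+\frac{dr^2}f+r^2\Omega_{AB}E^AE^B,\quad E^A=d\theta^A+kS^A,\quad \mathcal F=Q\epsilon+d(vY),\quad N=\frac{dr}{\sqrt f}+uS.
\end{equation}
Here $k$ and $v$ are one-forms on the $(t,r)$ plane, and $u$ is a function on it. Put $c=v+Qk$ and $k_{tr}=\dot k_r-k_t'$, and define $c_{tr}$ and $v_{tr}$ likewise.

In the coframe $(dt,dr,E^A)$ the field strength is $\mathcal F=\frac Q2\epsilon_{AB}E^A\wedge E^B+Y\,dv-c\wedge dY$. To first order,
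\begin{equation}
(\tilde n\cdot\mathcal F)_t=-\sqrt f\,v_{tr}Y,\qquad(\tilde n\cdot\mathcal F)_A=-\Big(\sqrt f\,c_r-\frac{Qu}{r^2}\Big)\partial_AY,
\end{equation}
and $W=\dot u\,dt\wedge S+\Lambda uY\epsilon$, $P=\sqrt f\,u'S$. The quadratic part of $\tilde R$ has the standard form
\begin{equation}
-\tfrac14r^2S_AS^A\,k_{ab}k^{ab}-\tfrac14k_ak^a\big(2\nabla_{(A}S_{B)}\big)^2 .
\end{equation}
Integrating Eq.~\eqref{EF} over the sphere and dividing by $\Lambda$, we get
\begin{align}\label{Lax}
L={}&\frac{r^4}2k_{tr}^2+\frac{2r^2(c_{tr}-Qk_{tr})^2}{(1+\delta)\Lambda}+\frac{\mu^2r^2}2\Big(\frac{k_t^2}f-fk_r^2\Big)+2\Big(\frac{c_t^2}f-fc_r^2\Big)\nonumber\\
&+\frac{2\delta}{1+\delta}\Big(\sqrt f\,c_r-\frac{Qu}{r^2}\Big)^2+\beta\Big(\frac{w\dot u^2}f-fu'^2-\frac{w\Lambda u^2}{r^2}\Big).
\end{align}

For $l\ge2$, the first two terms are the stationary value over $\Psi_1$ and $\Psi_2$ of
\begin{equation}\label{aux}
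\mu r\Psi_1k_{tr}+2\Psi_2c_{tr}-\frac{(\mu r\Psi_1+2Q\Psi_2)^2}{2r^4}-\frac{(1+\delta)\Lambda\Psi_2^2}{2r^2}.
\end{equation}
After this replacement $k$ and $c$ obey algebraic equations, which give
\begin{equation}
k_t=-\frac{f(r\Psi_1)'}{\mu r^2},\qquad k_r=-\frac{\dot\Psi_1}{\mu rf},\qquad c_t=-\frac f2\Psi_2',\qquad c_r=-\frac{1+\delta}{2f}\dot\Psi_2-\frac{\delta Qu}{r^2\sqrt f}.
\end{equation}
Substituting these back and setting $\Psi_3=\sqrt{2\beta}\,u$, we find
\begin{align}\label{Lred}
2fL={}&\dot\Psi_1^2+(1+\delta)\dot\Psi_2^2+w\dot\Psi_3^2+2G\Psi_3\dot\Psi_2-(\partial_x\Psi_3)^2-V_{33}\Psi_3^2\nonumber\\
&-\Big[\Big(\partial_x\Psi_1+\frac fr\Psi_1\Big)^2+(\partial_x\Psi_2)^2+f\Big(\frac{\mu\Psi_1}r+\frac{2Q\Psi_2}{r^2}\Big)^2+\frac{(1+\delta)\Lambda f}{r^2}\Psi_2^2\Big].
\end{align}
The master equations are therefore
\begin{subequations}\label{master}
\begin{align}
\ddot\Psi_1-\partial_x^2\Psi_1+V_{11}\Psi_1+V_{12}\Psi_2&=0,\\
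(1+\delta)\ddot\Psi_2-\partial_x^2\Psi_2+V_{22}\Psi_2+V_{12}\Psi_1+G\dot\Psi_3&=0,\label{m2}\\
w\ddot\Psi_3-\partial_x^2\Psi_3+V_{33}\Psi_3-G\dot\Psi_2&=0,\label{m3}
\end{align}
\end{subequations}
with
\begin{gather}
V_{11}=f\Big(\frac\Lambda{r^2}-\frac{6M}{r^3}+\frac{4Q^2}{r^4}\Big),\qquad V_{22}=f\Big(\frac{(1+\delta)\Lambda}{r^2}+\frac{4Q^2}{r^4}\Big),\qquad V_{12}=\frac{2\mu Qf}{r^3},\nonumber\\
V_{33}=f\Big(\frac{w\Lambda}{r^2}-\frac{2\eta Q^2}{r^4}\Big),\qquad G=\frac{Q\sqrt{2\delta\eta f}}{r^2}.\label{potentials}
\end{gather}

For $l=1$ we keep $\Pi=\mu r\Psi_1$ as the variable in Eq.~\eqref{aux}. The $k$ equations then make $\Pi$ constant, which describes a slow rotation. Setting it to zero leaves Eqs.~\eqref{m2} and \eqref{m3} with $V_{12}=0$.

Two limits check the result. At $\delta=0$ the first two equations are Moncrief's RN equations \cite{Moncrief}. At $Q=0$ the first is the Regge-Wheeler equation, and the third is the bumblebee equation of Ref.~\cite{LiuIso}, whose speed is $c_{\rm eff}=w^{-1/2}$. For $Q\neq0$, setting $\Psi_2=\Psi_3=0$ forces $\Psi_1=0$, so the other two fields cannot be frozen.

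\subsection{Calculation of Quasinormal Modes}

We take $\Psi_j\propto e^{-i\omega t}$ with ${\rm Re}\,\omega>0$ and impose the QNM conditions by complex scaling \cite{SBZ}. The two ends of the $x$ axis are rotated by an angle between $-\arg\omega$ and $\pi/2$, and a QNM is a square-integrable solution on this contour. The coefficients \eqref{potentials} continue analytically to the contour and vanish at its ends. Equations~\eqref{master} thus define an analytic family of Fredholm operators of index zero. We regard $\delta$, $\eta$ and $w$ as independent parameters.

At $\delta=0$, a constant rotation of $(\Psi_1,\Psi_2)$ by an angle $\vartheta$ gives the gravitational and electromagnetic RN potentials,
\begin{equation}
V_{g,e}=f\Big(\frac\Lambda{r^2}-\frac{3M\pm\mathcal D}{r^3}+\frac{4Q^2}{r^4}\Big),\qquad \mathcal D=\sqrt{9M^2+4\mu^2Q^2},\qquad \sin^2\vartheta=\frac12\Big(1-\frac{3M}{\mathcal D}\Big).
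\end{equation}
Let $\omega_{\rm RN}$ be a simple QNM frequency of $V_g$, with mode function $\Psi_g$. We assume that it is not also a QNM frequency of $V_e$, or of Eq.~\eqref{m3} with $G=0$.

Write $\mathcal H_3=-\partial_x^2+V_{33}$. Near $\omega_{\rm RN}$, Eq.~\eqref{m3} gives $\Psi_3=-i\omega(\mathcal H_3-w\omega^2)^{-1}G\Psi_2$. What remains is exactly the RN system, with a term $\delta\,\mathcal R(\omega)\Psi_2$ added to its second equation, where
\begin{equation}
\mathcal R(\omega)=\frac{\Lambda f}{r^2}-\omega^2-2\eta Q^2\omega^2\,\frac{\sqrt f}{r^2}(\mathcal H_3-w\omega^2)^{-1}\frac{\sqrt f}{r^2}.
\end{equation}
We project on the one-dimensional kernel and apply the implicit function theorem. This shows that there is exactly one nearby QNM, that its frequency is analytic in the parameters, and that
\begin{equation}\label{shift}
\omega=\omega_{\rm RN}+\delta\,\frac{\sin^2\vartheta}{2\omega_{\rm RN}}\,\frac{\int\Psi_g\,\mathcal R(\omega_{\rm RN})\Psi_g\,dx}{\int\Psi_g^2\,dx}+O(\delta^2).
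\end{equation}
The integrals run along the contour. Since $\delta=\xi^2/(2+3\xi)$, \emph{at fixed $M$ and $Q$ the frequency has no term linear in $\xi$.}

We next expand about $Q=0$, under the same assumptions on the Schwarzschild frequency $\omega_0$. The difference $\omega-\omega_{\rm RN}$ is analytic and even in $Q$. It vanishes at $\delta=0$ and also at $Q=0$, so it is divisible by $\delta Q^2$. Using $\sin^2\vartheta=\mu^2Q^2/9M^2+O(Q^4)$, we obtain
\begin{equation}\label{smallQ}
\omega-\omega_{\rm RN}=\frac{\delta\mu^2Q^2}{9M^2}\Big(\Lambda e_2-\frac{\omega_0}2\Big)+O(\delta^2Q^2,\delta Q^4).
\end{equation}
Here $e_2$ is the derivative of $\omega_0$ with respect to the coefficient of an added term $f/r^2$ in the Regge-Wheeler potential. The leading shift is independent of $\eta$ and $w$.

For the fundamental $l=2$ mode, $M\omega_0=0.37367-0.08896i$. This mode is simple and is absent from the tabulated electromagnetic spectrum \cite{BCS}, so our assumptions hold for $w$ near $1$, which is the case at small $\xi$. Table~I of Ref.~\cite{Cardoso} gives $2Me_2=0.096632-0.0024155i$. Hence
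\begin{equation}\label{number}
M(\omega-\omega_{\rm RN})=(0.0458+0.0165i)\,\frac{\xi^2}{2+3\xi}\,\frac{Q^2}{M^2}+O(\delta^2Q^2,\delta Q^4).
\end{equation}

Table~\ref{table1} evaluates the leading term for the parameters of Ref.~\cite{GG}. With frozen fields the damping rate falls by $13\%$ across the table. Equation~\eqref{number}, together with $M\omega_{\rm RN}\simeq M\omega_0+(0.0258-0.0028i)Q^2/M^2$ \cite{Cardoso}, gives about $0.3\%$.

\begin{table}[ht]
\caption{Fundamental $l=2$ axial mode for $M=1$, $q=0.5$ and $p=0.8$. The fourth column omits the remainder in Eq.~\eqref{number} and indicates the size of the effect.}
\label{table1}
\begin{tabular}{ccccc}
\toprule
$\xi$ & $\delta$ & $Q^2$ & Leading term of $\omega-\omega_{\rm RN}$ & $\omega$ with frozen fields \cite{GG}\\
\midrule
0.1 & 0.00435 & 0.213 & $(4.2+1.5i)\times10^{-5}$ & $0.3893-0.0862i$\\
0.3 & 0.0310 & 0.198 & $(2.8+1.0i)\times10^{-4}$ & $0.3892-0.0800i$\\
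0.5 & 0.0714 & 0.187 & $(6.1+2.2i)\times10^{-4}$ & $0.3893-0.0749i$\\
\bottomrule
\end{tabular}
\end{table}

\section{Evolution of Axial and Polar perturbations}
\label{sec4}

By Eq.~\eqref{EF}, a magnetic field has less energy when it is perpendicular to $\tilde n$ than when it is parallel. The background is in the parallel state, so the bumblebee field can gain energy by tilting. This is the mechanism of the Fr\'eedericksz transition in nematic liquid crystals \cite{deGennes}. We now determine when the gain exceeds the cost in gradient energy.

\subsection{Axial Perturbations}

A growing mode is a solution $e^{st}\Psi_j(x)$ of Eqs.~\eqref{master} with ${\rm Re}\,s>0$ and square-integrable $\Psi_j$. Let $\mathcal H=-\partial_x^2+(V_{ij})_{i,j\le2}$ and $\mathcal K={\rm diag}(1,1+\delta)$, with the first row and column omitted for $l=1$. The quadratic form of $\mathcal H$ is the integral of the square bracket in Eq.~\eqref{Lred}, so $\mathcal H$ is nonnegative and has no kernel.

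With $z=s^2\notin(-\infty,0]$, we can therefore eliminate $\Psi_1$ and $\Psi_2$:
\begin{equation}\label{pencil}
\mathcal A(z)\Psi_3=0,\qquad \mathcal A(z)=\mathcal H_3+wz+zG\big[(z\mathcal K+\mathcal H)^{-1}\big]_{22}G .
\end{equation}
Apply the spectral theorem to $\mathcal K^{-1/2}\mathcal H\mathcal K^{-1/2}$. For every $\varphi$ in the domain of $\mathcal H_3$ it gives a finite positive measure $m_\varphi$ on $(0,\infty)$ with
\begin{equation}\label{herglotz}
\langle\varphi,\mathcal A(z)\varphi\rangle=\langle\varphi,\mathcal H_3\varphi\rangle+wz\|\varphi\|^2+\int\frac{z}{z+\lambda}\,dm_\varphi(\lambda).
\end{equation}
The imaginary part has the sign of ${\rm Im}\,z$, so a growing mode must have $z>0$. If $\mathcal H_3\ge0$, the right-hand side is then positive and there is no such mode.

Suppose instead that $\langle\varphi,\mathcal H_3\varphi\rangle<0$ for some $\varphi$. The last two terms of Eq.~\eqref{herglotz} tend to zero as $z\to0$. The bottom of the spectrum of the self-adjoint operator $\mathcal A(z)$ is thus negative for small $z$. It is positive for large $z$ and continuous in $z$, so it vanishes at some $z>0$.

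The last term of Eq.~\eqref{pencil} is compact, because $G$ vanishes at both ends. The essential spectrum of $\mathcal A(z)$ is therefore $[wz,\infty)$, and this zero is an eigenvalue. Thus \emph{a growing axial mode exists if and only if $\mathcal H_3$ has a negative eigenvalue, and such modes never oscillate.}

To locate the threshold, set $y=r_+/r$ and $\nu=\eta Q^2/r_+^2$. For real $\varphi$ of compact support,
\begin{equation}\label{form}
r_+\langle\varphi,\mathcal H_3\varphi\rangle=\int_0^1\big[y^2f\varphi_y^2+(w\Lambda-2\nu y^2)\varphi^2\big]dy .
\end{equation}
Hence the multipole $l$ is unstable exactly when
\begin{equation}\label{criterion}
w\,l(l+1)<\lambda_c\equiv\sup_\varphi\frac{\int_0^1(2\nu y^2\varphi^2-y^2f\varphi_y^2)\,dy}{\int_0^1\varphi^2dy}.
\end{equation}

For a lower bound on $\lambda_c$, take $\varphi=\chi(x/x_0)$, where $\chi$ is a smooth bump function with $\chi(0)=1$. As $x_0\to\infty$ the gradient term $\int(\partial_x\varphi)^2dx$ vanishes and $\varphi\to1$. This gives $\lambda_c\ge2\nu/3$.

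For an upper bound we use an $S$-deformation \cite{IK} with $\Sigma=-\frac23\nu y(1-y^2)$. After an integration by parts, the right-hand side of Eq.~\eqref{form} becomes
\begin{equation}
\int_0^1\Big[\frac{(y^2f\varphi_y+\Sigma\varphi)^2}{y^2f}+\Big(w\Lambda-\frac{2\nu}3-\frac{\Sigma^2}{y^2f}\Big)\varphi^2\Big]dy .
\end{equation}
Since $f\ge(1-y)^2$, we have $\Sigma^2/(y^2f)\le16\nu^2/9$. Therefore
\begin{equation}\label{bounds}
\frac{2\nu}3\le\lambda_c\le\frac{2\nu}3+\frac{16\nu^2}9,\qquad \nu=\frac{2(1+\xi-w)}{2+3\xi}\,\frac{Q^2}{r_+^2}.
\end{equation}

The dipole becomes unstable first. It is unstable if $w<\nu/3$, and no axial mode grows if $w\ge\nu/3+8\nu^2/9$. The two conditions agree to leading order in $Q^2$. At fixed $\xi$, $\nu$ has a positive limit as $w\to0$, so every charged solution is unstable on an interval of positive $w$. For the neutral BH, in contrast, $w>0$ suffices for axial stability \cite{Yu}.

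\subsection{Polar Perturbations}

For $l\ge2$ we write
\begin{gather}
d\tilde s^2=-f(1-H_0Y)dt^2+2H_1Y\,dt\,dr+(1+H_2Y)\frac{dr^2}f+r^2(1+KY)d\Omega^2,\nonumber\\
\mathcal F=Q\epsilon+d(\alpha S),\qquad N=\frac{dr}{\sqrt f}+(e_t\,dt+e_r\,dr)Y+d(\sigma Y).
\end{gather}
The function $\sigma$ measures the tilt. We also write $\psi Y$ for the perturbation of $\psi$. Linearizing the identity $\tilde g^{\mu\nu}N_\mu N_\nu=\varrho^2e^\psi$ gives
\begin{equation}\label{norm}
\sqrt f\,(e_r+\sigma')=\frac{H_2}2+\frac{2+3\xi}{2\xi}\psi .
\end{equation}
Equations~\eqref{EF} and \eqref{LB} give the Lagrangian $L_{\rm EM}+T_B-U_B$. Here $L_{\rm EM}$ is the quadratic Einstein-Maxwell Lagrangian, and
\begin{align}
T_B&=\frac{\beta r^2}f\Big[\sqrt f\,(e_t'-\dot e_r)+\frac\xi\beta\dot\psi\Big]^2+\frac{\beta w\Lambda}fe_t^2+\frac{(4w-1)r^2}{2f}\dot\psi^2,\label{TB}\\
U_B&=\beta\Lambda\Big(\sqrt f\,e_r-\frac\xi\beta\psi\Big)^2+\frac32r^2f\psi'^2+\Big(\frac{4w-1}2\Lambda+r^2\mathcal M\Big)\psi^2-\frac{2\delta\Lambda}{1+\delta}\Big(\sqrt f\,\alpha'-\frac{Q\sigma}{r^2}\Big)^2.\label{UB}
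\end{align}
For $w<1/4$ the norm fluctuation is a ghost. We therefore assume $w\ge1/4$. If the norm is instead fixed by a Lagrange multiplier, then $\psi=0$ and everything below holds for all $w>0$.

Impose Eq.~\eqref{norm}, divided by $\sqrt f$, with a multiplier $J$. The $\sigma$ equation is then
\begin{equation}\label{J}
J'=-\frac{4\delta\Lambda Q}{(1+\delta)r^2}\Big(\sqrt f\,\alpha'-\frac{Q\sigma}{r^2}\Big).
\end{equation}
The Einstein-Maxwell equations are sourced only by $J$ and by the last term of Eq.~\eqref{UB}. If $J$ vanishes at one end, both sources are proportional to $\delta$. So in the polar sector, too, the equations for $\tilde g$ and $\mathcal F$ have no correction linear in $\xi$.

Neither $T_B$ nor $U_B$ contains $H_0$ or $H_1$, so Moncrief's reduction \cite{Moncrief} applies unchanged. We recall the part that we need. Define
\begin{equation}
j=H_2-rK'-\Big(1-\frac{rf'}{2f}\Big)K,\qquad \zeta=2rfj+\Lambda rK,\qquad \Delta=\mu^2+\frac{6M}r-\frac{4Q^2}{r^2}>0 .
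\end{equation}
The Hamiltonian constraint, imposed by $H_0$, reads
\begin{equation}\label{ham}
\Delta\,j=\frac{4Q\Lambda\alpha}{r^2}-\zeta'-\Big(1-\frac{rf'}{2f}\Big)\frac\zeta r .
\end{equation}
It expresses $j$, $K$ and $H_2$ locally through $\zeta$ and $\alpha$. The kinetic terms of $L_{\rm EM}$ are
\begin{equation}
2rH_1\,\partial_tj-\frac{r^2}{f}\dot K\,\partial_tj+\frac\Lambda2H_1^2+\frac{2\Lambda}f\dot\alpha^2 .
\end{equation}
Eliminating $H_1$ turns the first three into $-r\dot\zeta\,\partial_tj/(\Lambda f)$. Using Eq.~\eqref{ham} and integrating by parts, we obtain
\begin{equation}\label{TEM}
T_{\rm EM}=\frac1f\Big[\frac{\mu^2\dot\zeta^2}{2\Lambda\Delta^2}+2\Lambda\Big(\dot\alpha-\frac{Q\dot\zeta}{\Lambda r\Delta}\Big)^2\Big]\ge0 .
\end{equation}

Now eliminate $e_r$ with Eq.~\eqref{norm} and write $e_t=\dot\tau$. The integrated Lagrangian takes the form $T[\dot{\mathbf q}]-U[\mathbf q]$, where $\mathbf q=(\zeta,\alpha,\psi,\sigma,\tau)$ and $T$, $U$ are time-independent quadratic forms. By Eqs.~\eqref{TB} and \eqref{TEM}, $T\ge0$.

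Consider initial data at rest in which only $\sigma=\sigma_0(r)$ is nonzero, so that $e_r=-\sigma_0'$. These data satisfy all constraints. Their energy is
\begin{equation}\label{energy}
E=\Lambda\Big[\beta\int(\partial_x\sigma_0)^2dx-\frac{2\delta Q^2}{1+\delta}\int\frac{\sigma_0^2}{r^4}dr\Big].
\end{equation}
Take $\sigma_0=\chi(x/x_0)$ as before. As $x_0\to\infty$ the first integral tends to zero and the second to $1/(3r_+^3)$. Hence \emph{for every $Q\ne0$ and $\xi\neq0$, a single smooth profile of compact support has negative energy in all polar multipoles $l\ge2$.} There is no threshold, because the angular gradient of this tilt costs no energy and both terms in Eq.~\eqref{energy} scale as $\Lambda$.

To pass from negative energy to growth we use the convexity argument of Ref.~\cite{Laval}. Let $I(t)=T[\mathbf q(t)]$. Up to boundary terms, the equations of motion give
\begin{equation}\label{virial}
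T[\dot{\mathbf q}]+U[\mathbf q]=E,\qquad \ddot I=2T[\dot{\mathbf q}]-2U[\mathbf q].
\end{equation}
We call a solution \emph{closed} if these boundary terms vanish. Those contributed by the tilt are $J\dot\sigma$ and $J\sigma$, which vanish if either $\sigma$ or $J$ is held at zero at each end.

For a closed solution with the above data, $\dot I(0)=0$ and $I_0\equiv I(0)=\beta\int r^2\sigma_0'^2dr>0$. The Cauchy-Schwarz inequality gives $\dot I^2\le4I\,T[\dot{\mathbf q}]$. Combining it with Eq.~\eqref{virial} yields
\begin{equation}
\frac{d^2}{dt^2}\ln I\ge\frac{2|E|}I .
\end{equation}
In particular, $I$ increases. Multiplying by $\dot I/I$ and integrating, we get $\dot I^2\ge4s_l^2I(I-I_0)$, where $s_l^2=|E|/I_0$. It follows that $I\ge I_0\cosh^2(s_lt)$, and then that
\begin{equation}\label{growth}
T[\dot{\mathbf q}]\ge\frac{\dot I^2}{4I}\ge|E|\sinh^2(s_lt),\qquad s_l=s_*\sqrt{l(l+1)},
\end{equation}
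with $s_*>0$ independent of $l$.

Every Sobolev norm of the data grows only polynomially with $l$. Thus \emph{either these data have no closed evolution, or the evolution has growth rates that are unbounded in $l$.} In both cases the polar initial value problem for closed solutions is ill posed in the sense of Hadamard. The destabilizing term contains no radial derivative of $\sigma$, so an analysis at short radial wavelength does not detect it.

The condition on the boundaries matters. Equations~\eqref{norm} and \eqref{J} determine $\sigma$ and $J$ by radial integration at fixed time, so causality does not select their boundary values. A prescription that exchanges energy through a boundary, such as fixing both at the horizon, is not covered by Eq.~\eqref{growth}.

\section{Parameter Estimation from Ringdown Signals}
\label{sec5}

We return to the axial gravitational modes used in Ref.~\cite{GG}. The signal is a sum of damped sinusoids with unknown amplitudes and phases, and the Fisher matrix is $\Gamma_{ij}=(\partial_ih|\partial_jh)$. The physical metric $g=\tilde g+\xi\,\tilde n\otimes\tilde n$ has the same transverse strain as $\tilde g$, so the frequencies are those of Section~\ref{sec3}.

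For a neutral BH they do not depend on $\xi$, and $\Gamma_{\xi\xi}=0$. For a charged BH, Eq.~\eqref{metric} gives
\begin{equation}
Q^2=\tfrac14(q^2+p^2)\big(1-\tfrac12\xi\big)+O(\xi^2).
\end{equation}
By Eq.~\eqref{shift}, the entire linear response to $\xi$ is therefore a rescaling of the charges. \emph{Once the charge is included as a parameter, the Fisher matrix is singular at $\xi=0$, for any noise curve and any number of these modes.}

We can still ask how large $\xi$ must be to be seen at second order. As usual, we treat the noise spectrum as flat across the line \cite{BCW}. The normalized overlap of $e^{-i\omega t}$ and $e^{-i\omega't}$ on $t>0$ has squared modulus $1-|\omega-\omega'|^2/|\omega-\omega'^*|^2$. Suppose that a mode with signal-to-noise ratio (SNR) $\rho$ is fitted by the RN mode with the same $M$ and $Q$, with free amplitude and phase. The residual has SNR
\begin{equation}
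\rho_{\rm res}=\rho\,\frac{|\omega-\omega_{\rm RN}|}{|\omega-\omega_{\rm RN}^*|}\simeq0.137\,\rho\,\xi^2\frac{Q^2}{M^2},
\end{equation}
where the last expression is the leading term from Eq.~\eqref{number}. Allowing $M$ and $Q$ to vary can only lower it.

Two waveforms cannot be distinguished unless $\rho_{\rm res}\gtrsim1$ \cite{Lindblom}. The fundamental mode can thus reveal Lorentz violation only if
\begin{equation}\label{reach}
|\xi|\gtrsim2.7\,\frac MQ\,\rho^{-1/2}.
\end{equation}
Even for the large charge $Q\simeq0.46M$ of Ref.~\cite{GG}, an event with $\rho=10^4$ reaches only $|\xi|\simeq0.06$. Reaching $10^{-2}$ would need $\rho\gtrsim3\times10^5$.

This limit concerns the gravitational modes. A test scalar minimally coupled to $g$ does feel $\xi$ at first order, but it is not a GW. The bumblebee modes depend on $w$ at first order and enter $g$ as a vector polarization, as in the neutral case \cite{LiuIso}. They would be a separate signal if a merger excites them.

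\section{Summary and Conclusion}
\label{sec6}

We have studied dyonic BHs in EbM gravity with all three fields perturbed. In the Einstein frame, the bumblebee field enters quadratically about the background, and the photon couples to it with strength $\delta=\xi^2/(2+3\xi)$. Duality removes the electric charge and leads to the exact axial equations \eqref{master}.

The axial gravitational frequencies equal those of RN up to the correction \eqref{shift}, which is of order $\xi^2Q^2$. This replaces the linear dependence found with frozen fields and gives the detection limit \eqref{reach}.

The same coupling affects stability. Axial modes grow exactly when the condition \eqref{criterion} holds. Polar perturbations of negative energy exist for every nonzero charge and every nonzero $\xi$, and their closed evolutions grow at rates that are unbounded in $l$.

We have not computed polar QNM frequencies, or settled polar stability for boundary conditions that are not closed. Both depend on the boundary values of the tilt, which the field equations leave open. Equation~\eqref{EF} does not assume spherical symmetry, so it can also serve as a starting point for rotating BHs.

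\end{document}
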